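\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[The sharp exponent for self-similar solutions]{The sharp exponent for uniqueness of closed self-similar solutions to $\sigma_k^{\alpha}$-curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Li and Ma proved that for $1\le k\le n-1$ and $\alpha\ge\frac1k$, closed strictly convex solutions of $\sigma_k^\alpha=\langle X,\nu\rangle$ in $\R^{n+1}$ are round. We show that the exponent $\frac1k$ is optimal for all such $n$ and $k$. For $n\ge1000(k+1)^3$ we settle the whole range $\alpha>0$: uniqueness holds if and only if $\alpha\ge\frac1k$. We also show that for $\alpha>\frac3k$, convexity cannot be replaced by $k$-convexity and star-shapedness. For the Gauss curvature, we obtain non-round solutions whenever $0<n\alpha\le1-10n^{-1/3}$.
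\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\R^{n+1}$, $n\ge2$, be a smooth closed connected hypersurface with position vector $X$ and outward unit normal $\nu$. We study the equation
\begin{equation}\label{eq}
\sigma_k^\alpha=\langle X,\nu\rangle,\qquad \alpha>0,\quad 1\le k\le n,
\end{equation}
in which $\sigma_k$ is the $k$-th elementary symmetric function of the principal curvatures. Its solutions shrink homothetically under the flow
\begin{equation}\label{flow}
\partial_tX=-\sigma_k^\alpha\nu .
\end{equation}
We call $M$ \emph{strictly convex} if all its principal curvatures are positive.

For $k=\alpha=1$, Huisken \cite{H} showed that closed mean convex solutions are round. For $k=n$, the following is known.

\begin{thm}[Choi--Daskalopoulos \cite{CD}, Brendle--Choi--Daskalopoulos \cite{BCD}]
For $k=n$, a closed strictly convex solution of \eqref{eq} is a round sphere if $\alpha>\frac1{n+2}$, and an ellipsoid if $\alpha=\frac1{n+2}$.
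\end{thm}

For the other values of $k$, the known range of exponents is the following.

\begin{thm}[Gao--Li--Ma \cite{GLM}]\label{glm}
If $1\le k\le n-1$ and $\alpha\ge\frac1k$, then every closed strictly convex solution of \eqref{eq} is a round sphere.
\end{thm}

\begin{remark}
Gao--Li--Wang \cite{GLW} extended Theorem \ref{glm} to high powers of inverse concave speeds. Convergence of \eqref{flow} to a round point was proved by Andrews \cite{A07} for $\alpha=\frac1k$, and by Luo--Wei--Zhang--Zhou \cite{LWZZ} for $\alpha=1$ and $2\le k\le n-1$. Non-round solutions for small powers were found by Anada \cite{An} for the harmonic mean curvature, and by Andrews \cite{A00,A03} for the Gauss curvature and for curves.
\end{remark}

For $k=n$ uniqueness persists below $\alpha=\frac1k$. For every $k$, the linearization of \eqref{eq} at the sphere is invertible when $k\alpha>\frac n{n+2}$. This leads to the following question.

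\begin{question}
For $1\le k\le n-1$, does Theorem \ref{glm} hold for exponents $\alpha<\frac1k$? Does it hold without convexity, as Huisken's theorem does?
\end{question}

Our main result identifies the threshold.

\begin{thm}\label{main}
Let $1\le k\le n-1$.
\begin{itemize}
\item[i)] The round sphere is the only closed strictly convex solution of \eqref{eq} for all $\alpha\ge\alpha_0$ if and only if $\alpha_0\ge\frac1k$.
\item[ii)] Let $n\ge1000(k+1)^3$ and $\alpha>0$. Then the round sphere is the only closed strictly convex solution of \eqref{eq} if and only if $\alpha\ge\frac1k$.
\end{itemize}
\end{thm}

The ``if'' parts are Theorem \ref{glm}. The ``only if'' parts follow from two existence theorems.

\begin{thma}
Let $1\le k\le n-1$. If $\frac n{n+2}<k\alpha<1$, then \eqref{eq} has at least $n-k$ pairwise non-congruent, non-round, closed strictly convex solutions. If $k\alpha=\frac n{n+2}$ and $n\ge2k+2$, it has at least one.
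\end{thma}

\begin{thmb}
Let $1\le k\le n$. Equation \eqref{eq} has a non-round, closed, strictly convex, rotationally symmetric solution in each of the following cases:
\[
\text{\rm i) }\ \frac k{k+1}\le k\alpha<\frac n{n+2};\qquad
\text{\rm ii) }\ k\alpha\le1-\frac{10}{n^{1/3}};\qquad
\text{\rm iii) }\ k\alpha<\frac n{3(n+4)}.
\]
\end{thmb}

\begin{remark}
For all these exponents, \eqref{flow} fails to contract some strictly convex hypersurface to a round point. When $n<1000(k+1)^3$, we do not decide uniqueness for those $k\alpha\in[\frac n{3(n+4)},\frac n{n+2}]$ that are not covered by Theorems A and B. We have not tried to optimize the constant $1000$.
\end{remark}

\begin{remark}
For $k=n$, \eqref{eq} is the isotropic $L_p$ Minkowski problem with $p=1-\frac1\alpha$. Non-round solutions were known for $\alpha<\frac1{2(n+3)}$ \cite{A00,AR}, which contains case iii). By local bifurcation, they were also known slightly above this value when $n\ge7$ \cite{LL,GW}. On the other hand, uniqueness holds slightly below $\frac1{n+2}$ \cite{W,LL,R}. Case ii) shows that the remaining window for $n\alpha$ has length $O(n^{-1/3})$.
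\end{remark}

The second part of the Question also has a negative answer in general. Recall that $M$ is \emph{$k$-convex} if $\sigma_1,\dots,\sigma_k>0$.

\begin{thmc}
If $1\le k\le n-1$ and $\alpha>\frac3k$, then \eqref{eq} has a closed, embedded, star-shaped, $k$-convex solution which is not convex.
\end{thmc}

For Theorem A we bifurcate from the sphere, as in \cite{An,GW}, and continue the branch globally in the manner of Crandall and Rabinowitz \cite{CR,Ra}. The main point is that the branch stays compact while $k\alpha$ stays below $1$ by a fixed amount. We prove this by applying the minimum principle to a quantity $\omega$ which is constant on centered ellipsoids, as are the test functions of \cite{CD,BCD} at the affine exponent. Theorems B and C are proved by shooting and counting zeros, a method familiar from the mean curvature flow (see \cite{DK}). Case ii) of Theorem B depends on a Riccati equation for a quantity $\xi$ which equals $1$ on ellipsoids. Theorem C uses the Hermite equation at the cylinder, as in the study of degenerate neckpinches \cite{AV}.

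Section \ref{s2} collects formulas for symmetric solutions. Section \ref{s3} studies the minimum points of $\omega$ and proves compactness. Theorems A and B are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} contains the proofs of Theorem C and Theorem \ref{main}.

\section{Fundamental formulas of symmetric self-similar solutions}\label{s2}

Put $u=\langle X,\nu\rangle$, $H_k=\sigma_k/\binom nk$, and
\[
s=\frac1{k\alpha},\qquad q=ks,\qquad s_2=1+\frac2n.
\]
After a dilation, \eqref{eq} becomes
\begin{equation}\label{H}
H_k=u^q .
\end{equation}
The only round solution of \eqref{H} is the unit sphere centered at the origin.

Let $l\ge0$, $m\ge1$, $l+m=n-1$, and $G=O(l+1)\times O(m+1)$. A $G$-invariant hypersurface of $\R^{l+1}\times\R^{m+1}$ is generated by a profile curve $(x,r)$ in the first quadrant, with normal $(\cos\theta,\sin\theta)$. A dot denotes the arclength derivative, oriented so that
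\[
\dot x=-\sin\theta,\qquad \dot r=\cos\theta,\qquad \dot\theta=\lambda .
\]
The principal curvatures are $\lambda$, $\eta=\frac{\cos\theta}x$ and $\mu=\frac{\sin\theta}r$, with multiplicities $1$, $l$ and $m$. We have $u=x\cos\theta+r\sin\theta$. With $w=r\cos\theta-x\sin\theta$,
\begin{equation}\label{basic}
\dot u=\lambda w,\qquad \dot w=1-\lambda u,\qquad \dot\mu=(\lambda-\mu)\frac{\cos\theta}r .
\end{equation}

For the rest of this section let $l=0$. Then \eqref{H} reads
\begin{equation}\label{ode}
k\mu^{k-1}\lambda+(n-k)\mu^k=nu^q .
\end{equation}
This is a regular system for $(x,r,\theta)$ wherever $r$, $\sin\theta$ and $u$ are positive. By \eqref{basic} it implies
\begin{equation}\label{div}
(r^n\mu^k)^{\textstyle\cdot}=nr^{n-1}u^q\cos\theta .
\end{equation}
If $k<n$, the line $r=r_c$, $\theta=\frac\pi2$, where $nr_c^{q+k}=n-k$, is a solution. We call it the cylinder. By uniqueness, no other solution has a point with $\theta=\frac\pi2$ and $\lambda=0$.

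For each $a>0$ there is a solution $\gamma_a$ starting from the pole $(x,r,\theta)=(a,0,0)$; compare \cite[Lemma 5.1]{GW}. Indeed, in the variable $y=r^2$ the problem is
\begin{gather*}
\mu(y)=\Big(n\int_0^1\tau^{n-1}u(\tau^2y)^q\,d\tau\Big)^{1/k},\\
u=x\sqrt{1-y\mu^2}+y\mu,\qquad x=a-\frac12\int_0^y\frac{\mu(\tau)\,d\tau}{\sqrt{1-\tau\mu(\tau)^2}} .
\end{gather*}
On a small disc $|y|<\varepsilon$, this is a contraction on the holomorphic functions $\mu$ close to the constant $a^s$, with Lipschitz constant $O(\varepsilon)$. So $\gamma_a$ generates a smooth hypersurface near the pole, it depends smoothly on $a$, and $\lambda=\mu=a^s$ at the pole.

We say that $\gamma_a$ \emph{closes} if it reaches $x=0$ with $\theta=\frac\pi2$. Reflection in $\{x=0\}$ then gives a smooth closed solution, which is non-round if $a\neq1$.

\begin{lem}\label{arc}
The curve $\gamma_a$ exists up to a first point at which $x=0$ or $\theta=\frac\pi2$. On the compact arc $\Gamma_a$ from the pole to this point, $\lambda>0$.
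\end{lem}

\begin{proof}
If $k=n$, then $\lambda>0$ by \eqref{ode}. Let $k<n$. A zero of $\lambda$ cannot occur at $\theta=\frac\pi2$, since $\gamma_a$ is not the cylinder. At a first zero with $\theta<\frac\pi2$, \eqref{basic} and \eqref{ode} would give
\[
\dot\lambda=-(n-k)\dot\mu=(n-k)\mu\frac{\cos\theta}r>0,
\]
which is impossible. Thus $\theta$ and $r$ increase, and $u\ge r\sin\theta$. Away from the pole, $\dot x$ is bounded above by a negative constant. Hence the arc has finite length and stays where the system is regular.
\end{proof}

\section{Analysis at the minimum points of $\omega$}\label{s3}

In this section and the next, $l\ge0$ and $m\ge k$. The support function of a closed, strictly convex, $G$-invariant hypersurface is a smooth function of $T=\cos^2\theta\in[0,1]$. Put
\[
\rho_0=\frac1\lambda,\qquad \rho_1=\frac1\eta=u+2(1-T)u_T,\qquad \rho_2=\frac1\mu=u-2Tu_T .
\]
We use $\eta$ and $\rho_1$ also when $l=0$. Then
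\begin{equation}\label{radii}
\begin{gathered}
u=T\rho_1+(1-T)\rho_2,\qquad 2u_T=\rho_1-\rho_2,\\
\rho_0=\rho_1+2T(\rho_1)_T=\rho_2-2(1-T)(\rho_2)_T .
\end{gathered}
\end{equation}
A \emph{monotone solution} is such a support function which solves \eqref{H} and has $u_T>0$ on $[0,1]$. It satisfies $\rho_2\le u\le|X|\le\rho_1$. We define
\[
\omega=\log\frac{\rho_1}{\rho_2}.
\]
Fix $s_*>1$. Below, $c$ and $C$ are positive constants depending only on $n$ and $s_*$.

\begin{lem}\label{min}
Let $u$ be a monotone solution with $s\ge s_*$. Then $q\le k+2$, and at a minimum point of $\omega$ we have
\[
\rho_0\le\rho_1\le Cu,\qquad \rho_2\le u^{-s}.
\]
\end{lem}

\begin{proof}
Let $Q=u\rho_0/(\rho_1\rho_2)$. From \eqref{radii},
\begin{gather*}
Q=1+2T(1-T)\omega_T,\\
(\log u\rho_1)_T=(1-T)\frac{\rho_2}u\omega_T,\qquad (\log u\rho_2)_T=-T\frac{\rho_1}u\omega_T .
\end{gather*}
Let $\Lambda_0,\Lambda_1,\Lambda_2\ge0$ be the derivatives of $\log\sigma_k$ with respect to $\log\lambda$, $\log\eta$, $\log\mu$. Their sum is $k$, and $\Lambda_0\le1$. Write
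\[
\eta=\frac u{u\rho_1},\qquad \mu=\frac u{u\rho_2},\qquad \lambda=\frac{u^3}{Q\,(u\rho_1)(u\rho_2)},
\]
and differentiate the logarithm of \eqref{H}. This gives
\[
(k+2\Lambda_0-q)\frac{u_T}u=\big[(\Lambda_0+\Lambda_1)(1-T)\rho_2-(\Lambda_0+\Lambda_2)T\rho_1\big]\frac{\omega_T}u+\Lambda_0\frac{Q_T}Q .
\]

At a minimum point of $\omega$ there are three possibilities:
\begin{itemize}
\item $0<T<1$, $\omega_T=0$ and $\omega_{TT}\ge0$;
\item $T=0$ and $\omega_T\ge0$;
\item $T=1$ and $\omega_T\le0$.
\end{itemize}
In each case $Q=1$ and the right-hand side is non-negative. Hence $q-k\le2\Lambda_0\le2$.

The identity $Q=1$ says that $\lambda=\mu u/\rho_1$, so $\eta\le\lambda\le\mu$. Therefore $\rho_0\le\rho_1$ and $u^q=H_k\le\mu^k$. Since $m\ge k$, we have $\sigma_k\ge\mu^k$, and so
\[
k(s_*-1)\le2\Lambda_0\le C\frac\lambda\mu=C\frac u{\rho_1}. \qedhere
\]
\end{proof}

\begin{lem}\label{compact}
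Every sequence of monotone solutions with exponents $s\ge s_*$ has a subsequence along which $s$ converges and $u$ converges smoothly. The limit is either a monotone solution or the constant $1$.
\end{lem}

\begin{proof}
By Lemma \ref{min} we may assume that $s$ converges. Let $a=\max u$ and $b=\min u$. The profile joins the tip $(a,0)$ to the waist $(0,b)$.

\emph{Step 1. Local estimates.} At the waist, $\lambda=\eta<\mu=1/b$. Thus $b^{-k}/\binom nk\le b^q\le b^{-k}$, so $c\le b\le1$. At every point,
\[
0<\eta<\mu,\qquad \frac1{|X|}\le\mu,\qquad \mu^k+\lambda\mu^{k-1}\le\sigma_k\le C|X|^q .
\]
Hence, in any fixed ball, the principal curvatures stay in a compact subset of the G\aa rding cone of $\sigma_k$. The hypersurfaces are convex and enclose the ball of radius $c$. By the Evans--Krylov and Schauder estimates, a subsequence converges locally smoothly to a convex solution $M_\infty$.

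\emph{Step 2. The numbers $a$ are bounded.} Suppose that $a\to\infty$. The enclosed bodies lie in $\{r\le b\}$, and they contain the ball of radius $b$ and the disc $\{x\le a,\ r=0\}$. So $M_\infty$ is a cylinder $\{r=\mathrm{const}\}$.

The function $x^2/a^2+r^2/b^2$ equals $1$ at both ends of the profile. By Rolle's theorem, $\rho_1/\rho_2=a^2/b^2$ at some point. At a minimum point $P$ of $\omega$, Lemma \ref{min} therefore gives
\[
u^{1+s}\le\frac{\rho_1}{\rho_2}\le Ca^2 .
\]
Since $s\ge s_*>1$, it follows that $u(P)/a\to0$. By convexity $u\ge a\cos\theta$, so at $P$,
\[
u=\rho_1\cos^2\theta+r\sin\theta\le Cu\,(u/a)^2+1 .
\]
Thus $u(P)\le2$ eventually, and $|X|\le\rho_1\le C$ at $P$. Moreover, all principal curvatures at $P$ are at least $1/\rho_1\ge c$. This contradicts smooth convergence to a cylinder. So $M_\infty$ is closed.

\emph{Step 3. $M_\infty$ is strictly convex.} This is a one-variable case of the constant rank argument (see \cite{CGM}). At the tip, $\lambda=\mu>0$ and $\eta>0$. At the waist, $\lambda=\eta$. If these vanished, the cylinder $\{r=b\}$ would solve \eqref{H} and touch $M_\infty$ from outside. This is excluded by the strong maximum principle. Hence $0<\theta<\frac\pi2$ and $\eta,\mu>0$ in the interior of the profile.

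Suppose that $\lambda=0$ at an interior point. There $\dot\lambda=0$ and $\ddot\lambda\ge0$, and so
\[
\dot\theta=\ddot\theta=\dot u=\ddot u=\ddot x=\ddot r=0 .
\]
Write $\sigma_k=S_k+\lambda S_{k-1}$, where $S_j$ is the $j$-th elementary symmetric function of the other $n-1$ curvatures. Differentiating \eqref{H} twice gives $\ddot S_k+\ddot\lambda S_{k-1}=0$. But $S_k$ is a positive combination of monomials $\eta^i\mu^{k-i}$, and at this point
\[
(\log\eta^i\mu^{k-i})^{\textstyle\cdot\cdot}=i\frac{\dot x^2}{x^2}+(k-i)\frac{\dot r^2}{r^2}>0 .
\]
Thus $\ddot S_k>0$, a contradiction.

\emph{Step 4. Monotonicity.} By Step 3 the support functions converge smoothly, and the limit has $u_T\ge0$. Suppose that $u_T=0$ at some $T_0$. If $0<T_0<1$, then also $u_{TT}(T_0)=0$. In every case \eqref{radii} shows that all radii equal $u$ at $T_0$, so $u(T_0)=1$ by \eqref{H}. If $0<T_0<1$, uniqueness for the profile equation gives $u\equiv1$. If $T_0\in\{0,1\}$, then $u-1$ does not change sign, and the strong maximum principle gives $u\equiv1$.
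\end{proof}

\section{Proof of Theorem A}\label{s4}

In this section $\nabla$, $\Delta$ and all integrals refer to $\Sp^n$. The $G$-invariant spherical harmonics of degree two are the multiples of
\[
Y=T-\frac{l+1}{n+1},\qquad \Delta Y=-2(n+1)Y=-n(1+s_2)Y .
\]
Since $\int Y=0$, every non-constant function $v$ which is non-decreasing in $T$ satisfies $\int vY>0$.

Fix an integer $j>\frac n2+1$. Let $\mathcal X$ be the space of $G$-invariant functions $\phi$ in the Sobolev space $W^{j+2,2}(\Sp^n)$ with $\int\phi Y=0$. Let $\mathcal Y$ be the space of $G$-invariant functions in $W^{j,2}(\Sp^n)$. Let $\mathcal U\subset\R^2\times\mathcal X$ consist of those $(\tau,s,\phi)$ for which $(Y+\phi)_T>0$ on $[0,1]$ and
\[
u=1+\tau(Y+\phi)
\]
satisfies $u>0$ and $\nabla^2u+uI>0$. This set is open, because $v_T=-v_\theta/\sin2\theta$ is controlled by the $C^2$ norm of an invariant function $v$. Define
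\[
\Phi(s,u)=\frac1k\log H_k\big((\nabla^2u+uI)^{-1}\big)-s\log u,\qquad
\Psi(\tau,s,\phi)=\frac{\Phi(s,u)}\tau .
\]
Since $\Phi(s,1)=0$, the map $\Psi:\mathcal U\to\mathcal Y$ extends smoothly to $\tau=0$, where
\[
\Psi(0,s,\phi)=-\Big(\frac1n\Delta+1+s\Big)(Y+\phi).
\]
Its zeros with $\tau>0$ correspond exactly to the monotone solutions. Its only zero with $\tau=0$ is $(0,s_2,0)$. By ellipticity, $\Psi$ is Fredholm of index $1$ near its zero set.

At $(0,s_2,0)$ the derivative of $\Psi$ in $(s,\phi)$ is invertible. So the zeros near this point form a smooth curve $(\tau,s(\tau),\phi(\tau))$.

\begin{lem}\label{dir}
If $l>m$, then $s'(0)>0$.
\end{lem}

\begin{proof}
Let $\kappa=\frac{n-k}{n-1}>0$. For a function $v$, put
\[
\bar v=v+\frac{\Delta v}n,\qquad V(v)=\frac{|\nabla^2v|^2}n-\frac{(\Delta v)^2}{n^2}.
\]
These are the mean and the variance of the eigenvalues of $\nabla^2v+vI$. Taylor expansion gives
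\[
\Phi(s,1+v)=-\bar v-sv+\frac{\bar v^2+sv^2}2+\frac{1+\kappa}2V(v)+O(\|v\|_{C^2}^3).
\]
Insert $v=\tau(Y+\phi(\tau))$, and integrate the coefficient of $\tau^2$ against $Y$. Since $\bar Y=-s_2Y$, we get
\[
s'(0)\int Y^2=\frac{s_2(1+s_2)}2\int Y^3+\frac{1+\kappa}2\int YV(Y).
\]
Integration by parts and Bochner's formula give
\[
\int Y|\nabla Y|^2=(n+1)\int Y^3,\qquad \int Y|\nabla^2Y|^2=2(n+1)\int Y^3 .
\]
The second identity gives $\int YV(Y)=-s_2(1+s_2)\int Y^3$. The first, together with $|\nabla Y|^2=4T(1-T)$, gives
\[
\int Y^3=\frac{4(m-l)}{(n+1)(n+5)}\int Y^2 .
\]
Therefore
\[
s'(0)=\frac{2\kappa s_2(1+s_2)(l-m)}{(n+1)(n+5)}. \qedhere
\]
\end{proof}

\begin{lem}\label{Z}
For $1<s_*\le s_2$, the set
\[
\mathcal Z=\{(\tau,s,\phi)\in\mathcal U:\ \Psi=0,\ \tau\ge0,\ s\ge s_*\}
\]
is compact.
\end{lem}

\begin{proof}
Take a sequence in $\mathcal Z$ with $\tau>0$ and apply Lemma \ref{compact}. If the limit $u$ is monotone, then $\tau\to\int uY/\int Y^2>0$, and the sequence converges in $\mathcal Z$.

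Otherwise $u\to1$ and $\tau\to0$. By Schauder estimates, a subsequence of $(u-1)/\|u-1\|_{C^0}$ converges smoothly to a function $v\ne0$ with
\[
\Delta v+n(1+s)v=0,\qquad v_T\ge0 .
\]
This $v$ is non-constant, so $\int vY>0$. Hence $s=s_2$ and $v$ is a positive multiple of $Y$. Thus the subsequence converges to $(0,s_2,0)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume either that $1<s_*<s_2$, or that $s_*=s_2$ and $l>m$. We claim that there is a monotone solution with $s=s_*$.

Suppose not. By Lemmas \ref{dir} and \ref{Z}, we can fix a small $\tau_1>0$ such that $\mathcal Z\cap\{\tau=\tau_1\}$ is the single point $(\tau_1,s(\tau_1),\phi(\tau_1))$. We may assume that the derivative of $\Psi$ in $(s,\phi)$ is invertible there.

The compact set $\mathcal Z\cap\{\tau\ge\tau_1\}$ lies in $\{s>s_*\}$. Fredholm maps are locally proper. So this set has a relatively open neighborhood $\mathcal V$ in $\{\tau\ge\tau_1\}$, with closure in $\mathcal U\cap\{s>s_*\}$, such that $\Psi$ is Fredholm and proper on $\overline{\mathcal V}$.

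By the Sard--Smale theorem \cite{S}, the regular values of a smooth Fredholm map between separable Banach spaces are dense. For a regular value $y$ close to $0$, the set $\Psi^{-1}(y)\cap\mathcal V$ is a compact one-dimensional manifold. Its boundary is its intersection with $\{\tau=\tau_1\}$, which is a single point by the inverse function theorem. This is impossible, and the claim follows.

For $1<s<s_2$ we apply the claim with $m=k,\dots,n-1$. Each solution is symmetric about the origin, and its points farthest from the origin form a sphere of dimension $l=n-1-m$. So these $n-k$ solutions are non-round and pairwise non-congruent. For $s=s_2$ and $n\ge2k+2$, we take $m=k$ and $l=n-1-k>m$.
\end{proof}

\section{Proof of Theorem B}\label{s5}

Let $l=0$, $s>1$ and $0<a<1$. By Lemma \ref{arc} it suffices to show that some $\Gamma_a$ ends with $x=0$ and $\theta=\frac\pi2$. We assume throughout this section that none does, and derive a contradiction in each of the three cases.

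At a zero of $w$ other than the pole, $u=|X|=1/\mu$. So \eqref{basic} and \eqref{ode} give
\begin{equation}\label{crit}
\frac\lambda\mu=1+\frac nk(u^{q+k}-1),\qquad \dot w=\frac nk(1-u^{q+k}).
\end{equation}
Here $u\ne1$, since otherwise $\gamma_a$ would be the unit circle. At the pole, $\dot w=1-a^{1+s}>0$. Thus the zeros of $w$ are simple. Not counting the pole, the first zero has $|X|>1$ and the second has $|X|<1$.

At the end point of $\Gamma_a$, exactly one of the conditions $x=0$ and $\theta=\frac\pi2$ holds. It is reached transversally, and $w\ne0$ there. Hence the number $\mathcal N$ of zeros of $w$ on $\Gamma_a$, not counting the pole, is independent of $a\in(0,1)$.

\begin{lem}\label{near1}
If $s>s_2$, then $\mathcal N\ge1$. If $s>3+\frac{12}n$, then $\mathcal N\ge2$.
\end{lem}

\begin{proof}
Regard $u$ as a function of $\theta$, so that $w=u_\theta$. The function $\psi=\partial_au|_{a=1}$ is the regular solution of
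\[
\psi''+(n-1)\cot\theta\,\psi'+n(1+s)\psi=0,\qquad\psi(0)=1 .
\]
If $n(1+s)=2j(2j+n-1)$, then $\psi$ is a zonal harmonic of degree $2j$, and $\psi'$ has $j$ zeros in $(0,\frac\pi2]$. For larger $s$, Sturm comparison gives at least $j$ simple zeros of $\psi'$ in $(0,\frac\pi2)$. These persist as zeros of $w$ for $a$ close to $1$. Take $j=1$ and $j=2$.
\end{proof}

\begin{lem}\label{near0}
We have $\mathcal N\le1$. If $\mathcal N=1$, then $q>k+1$, and the value of $u$ at the zero of $w$ tends to $\infty$ as $a\to0$.
\end{lem}

\begin{proof}
Let $\mathcal N\ge1$, and mark values at the first zero by the subscript $0$. Up to this point $u$ increases from $a$ to $u_0>1$, so \eqref{div} gives $a^s\le\mu\le u^s$. Hence
\[
u\le a+r^2\mu\le a+r_0^2u^s .
\]
For small $a$ we evaluate this where $u=2a$ and obtain $r_0^2\ge a(2a)^{-s}\to\infty$. So $u_0\to\infty$. There is no second zero, since it would have $r_0\le|X|<1$.

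Put $y=\sin\theta$. Then $a\ge\int_0^{r_0}\tan\theta\,dr\ge\int_0^{r_0}y\,dr$. Since $y\ge a^sr$, this gives $r_0^2\le2a^{1-s}$. Also $dy/dr=\lambda$, so \eqref{ode} gives
\[
ky^{k-1}\frac{dy}{dr}\le nr_0^{k-1}(a+r_0y)^q .
\]
Therefore
\[
a\ge\frac kn\,r_0^{1-k}\int_0^{y_0}\frac{y^k\,dy}{(a+r_0y)^q}
=\frac kn\,\frac{a^{k+1-q}}{r_0^{2k}}\int_0^{r_0y_0/a}\frac{\tau^k\,d\tau}{(1+\tau)^q}.
\]
Since $r_0^{2k}\le2^ka^{k-q}$, the last integral is at most $2^kn/k$. But $r_0y_0\ge u_0-a\ge1-a$, so its upper limit tends to $\infty$ as $a\to0$. This forces $q>k+1$.
\end{proof}

These two lemmas already give the contradiction in cases i) and iii). We turn to case ii), in which
\[
\delta:=1-\frac1s\in(0,1),\qquad n\delta^3\ge1000,\qquad s-1=\frac\delta{1-\delta}.
\]
In particular $s>s_2$, so $\mathcal N=1$. Thus $w<0$ at the end point of $\Gamma_a$, and $\Gamma_a$ ends with $\theta=\frac\pi2$ and $x>0$.

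The value of $u$ at the zero of $w$ is continuous in $a$. It tends to $1$ as $a\to1$ and to $\infty$ as $a\to0$. By \eqref{crit}, we can fix $a$ so that
\[
g:=\frac\mu\lambda\quad\text{equals}\quad\varepsilon:=\frac\delta4\quad\text{at the zero of }w .
\]

Parametrize $\Gamma_a$ by $t=\cos\theta\in[0,1]$, and let a prime denote $d/dt$. Let $t_0$ correspond to the zero of $w$. The function $u$ is smooth on $[0,1]$, and
\[
\frac1\mu=u-tu',\qquad\frac1\lambda=\frac1\mu+(1-t^2)u'',\qquad x=tu+(1-t^2)u' .
\]
So $p=u'/u$ is positive on $[0,t_0)$ and negative on $(t_0,1]$. Define
\[
N=\log\frac{u^s}\mu,\qquad D=k+(n-k)g,\qquad A=gD,\qquad \xi=\frac{t(g-1)}{(1-t^2)p}.
\]
Note that $D\ge n\min\{g,1\}$. Since $(g-1)/(1-t^2)=\mu u''$, the function $\xi$ is smooth on $[0,1]\setminus\{t_0\}$, and $\xi(0)=0$.

Equation \eqref{ode} says that $e^{kN}=1+\frac kn(\frac1g-1)$. In particular $N(t_0)\le\frac4{n\delta}$. On $[t_0,1)$ we have $N>0$ by \eqref{div}, and so $g<1$ there. Differentiation gives
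\begin{equation}\label{sys}
\begin{gathered}
p'=(1-tp)\frac{g-1}{1-t^2}-p^2,\\
N'=sp+\frac{t(1-g)}{1-t^2}=p(s-\xi),\qquad g'=-AN' .
\end{gathered}
\end{equation}
From these we obtain the Riccati equation
\begin{equation}\label{ric}
\xi'=\frac{tB}{1-t^2}+\frac{\xi(1-\xi)}t,\qquad B=A(\xi-s)+\xi-1+g(1+\xi).
\end{equation}

\begin{lem}\label{B}
At every point of $(t_0,1)$ where $g\ge\varepsilon$, we have $B\ge0$.
\end{lem}

\begin{proof}
Write $B=(A+1+g)(\xi-\xi_*(g))$, where
\[
\xi_*(g)=\frac{As+1-g}{A+1+g}=1+\frac{(s-1)D-2}{D+1+1/g}.
\]
For $\varepsilon\le g\le1$ we have $(s-1)D\ge n\delta^2/4>2$. So on this range $\xi_*$ is increasing and $1<\xi_*<s$.

Suppose that $g\ge\varepsilon$ and $\xi<\xi_*(g)$ at some point of $(t_0,1)$. Choose a constant $\bar\xi$ strictly between $\max\{1,\xi\}$ and $\xi_*(g)$ at that point, and let $t$ increase. As long as $\xi\le\bar\xi$, we have $g'=-Ap(s-\xi)>0$, so $\bar\xi<\xi_*(g)$ persists. If $\xi$ reached $\bar\xi$, then \eqref{ric} would give $\xi'<0$ there, which is impossible. Hence $B(1)<0$. But $\xi$ is smooth at $t=1$, so \eqref{ric} forces $B(1)=0$.
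\end{proof}

\begin{lem}\label{t0}
We have $t_0>0.18\,\delta$.
\end{lem}

\begin{proof}
Let $E=x/u=t+(1-t^2)p>0$. On $(t_0,1)$,
\[
E'=\frac{g(1-tE)+E(t-E)}{1-t^2}<\frac{g+tE}{1-t^2}.
\]
Wherever $g\ge\varepsilon$ on this interval, Lemma \ref{B} and \eqref{sys} give
\[
g'\le-p\,[\xi-1+g(1+\xi)]=(1-g)\frac{E+tg}{1-t^2}<\frac{E+tg}{1-t^2}.
\]
The functions
\[
\bar E=\frac{t_0+\varepsilon t}{1-t^2},\qquad \bar g=\frac{\varepsilon+t_0t}{1-t^2}\ge\varepsilon
\]
satisfy the two corresponding equalities. At $t_0$ they exceed $E=t_0$ and $g=\varepsilon$. Considering a first point of contact, we find $E<\bar E$ and $g<\bar g$ on $[t_0,1)$. By \eqref{sys},
\[
N'\le s\,\frac{\bar E-\delta t}{1-t^2}\qquad\text{on }[t_0,1).
\]
The right-hand side is non-negative on $[0,t_0]$. So if $t_0\le0.18\,\delta$, then
\begin{align*}
0<\frac{N(2/3)}s&\le\frac4{n\delta}+\int_0^{2/3}\frac{\bar E-\delta t}{1-t^2}\,dt\\
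&=\frac4{n\delta}+\Big(\frac35+\frac{\log5}4\Big)t_0+\frac25\varepsilon-\frac\delta2\log\frac95\\
&\le(0.004+0.181+0.1-0.293)\,\delta<0,
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Only case ii) remains. By Lemma \ref{t0}, $t_0^2>\frac{32}{n\delta}$. We let $t$ decrease from $t_0$, so that $p>0$.

\emph{Step 1. The function $g$ reaches $\frac12$.} Let $h=\frac1g-1$. As long as $g\le\frac12$, \eqref{sys} gives
\[
h'=\frac{AN'}{g^2}\ge nt(1-g)=\frac{nth}{1+h},
\]
that is, $(h+\log h)'\ge nt$. At $t_0$ we have $h+\log h\le(1+\frac1e)\frac4\delta<\frac{11}{2\delta}$. Hence $g=\frac12$ at some $t_1<t_0$ with
\[
t_1^2\ge t_0^2-\frac{11}{n\delta}>\frac{21}{n\delta}.
\]
Note that $\xi(t_1)<0$.

\emph{Step 2. The function $\xi$ reaches $1$.} Let $t$ decrease from $t_1$. As long as $\xi<1$ we have $g'<0$, so $g\ge\frac12$ and $D\ge\frac n2$. Put $\zeta=(1-\xi)/t>0$. Then
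\[
-B\ge A(s-1+t\zeta)-2g\ge\frac{n(s-1)-4}4+\frac n4t\zeta>0 .
\]
For $t\ge\sqrt{8/n}$, \eqref{ric} therefore gives
\[
\zeta'=\frac{-B}{1-t^2}-\frac{2\zeta}t+\zeta^2\ge\frac{n(s-1)-4}4+\zeta^2 .
\]
A positive function can satisfy this inequality only on an interval of length at most $\pi/\sqrt{n(s-1)-4}$. Since $n(s-1)\ge1000$, the Cauchy--Schwarz inequality gives
\[
\sqrt{\frac8n}+\frac\pi{\sqrt{n(s-1)-4}}\le\frac{\sqrt{8\delta}+\sqrt{10(1-\delta)}}{\sqrt{n\delta}}\le\sqrt{\frac{18}{n\delta}}<t_1 .
\]
So $\xi(t_2)=1$ for some $t_2\in(0,t_1)$.

\emph{Step 3. The contradiction.} At any point of $(0,t_0)$ with $\xi=1$ we have $g>1$, because $p>0$. There $B=g(2-(s-1)D)<0$, so $\xi'<0$. Hence $\xi>1$ on $(0,t_2)$. This contradicts $\xi(0)=0$.
\end{proof}

\section{Proofs of Theorem C and Theorem \ref{main}}\label{s6}

In the next two lemmas $l=0$, $k\le n-1$, $s<\frac13$ and $a>1$. We now follow $\gamma_a$ beyond $\theta=\frac\pi2$.

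\begin{lem}\label{cyl}
The curve $\gamma_a$ reaches $x=0$. It is a graph $r=r_a(x)>0$ over $[0,a)$, on which $u>0$. For each $L>0$, we have $r_a\to r_c$ in $C^1[0,L]$ as $a\to\infty$.
\end{lem}

\begin{proof}
Put
\[
J=r^{n-k}\sin^k\theta,\qquad \beta=n(1-s)+2q,\qquad
\mathcal H(r,\theta)=\frac{J^{1-s}}{1-s}-\frac n\beta r^\beta .
\]
By \eqref{div} and $u-r\sin\theta=x\cos\theta$,
\[
\dot{\mathcal H}=nr^{n-1}J^{-s}\cos\theta\,\big(u^q-(r\sin\theta)^q\big)\ge0\qquad\text{while }x\ge0 .
\]
The function $\mathcal H$ vanishes at the pole and is positive after it. For $h>0$ the set $\{\mathcal H\ge h\}$ is compact in $(0,\infty)\times(0,\pi)$, and the unique maximum point of $\mathcal H$ is $(r_c,\frac\pi2)$.

So, away from the pole, $r$ is bounded, and $r$ and $\sin\theta$ are bounded below by positive constants. Wherever $u$ is sufficiently small, we have $\cos\theta<0$, hence $w<0$, and also $\lambda<0$ by \eqref{ode}. Then $\dot u>0$. Thus $u$ stays away from $0$, and $\gamma_a$ reaches $x=0$ as a graph.

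Since $\mathcal H$ is monotone, it remains to find points with $x\ge L$ at which $(r,\theta)\to(r_c,\frac\pi2)$ as $a\to\infty$. On the convex arc $\Gamma_a$, the function $x\cos\theta$ decreases and is at most $u$. So \eqref{div} gives $r^{n-k}\ge J\ge r^n(x\cos\theta)^q$. Together with convexity, this gives
\[
x\cos\theta\le r^{-1/s},\qquad \cos\theta\le\frac r{a-x}\qquad\text{on }\Gamma_a .
\]
If $r=r_c$ at a point of $\Gamma_a$ with $x\ge L$, then $\cos\theta=O(1/a)$ there, as required.

Otherwise $r<r_c$ on $\Gamma_a\cap\{x\ge L\}$. The arc cannot end in this region, because $\theta=\frac\pi2$ and $\lambda>0$ imply $r>r_c$. Hence $\cos\theta=O(1/a)$ on $L\le x\le L+1$, and $0<\lambda=O(1/a)$ at some point of this interval. At these points $u$ is bounded, so \eqref{ode} bounds $\mu$ and then gives $r\to r_c$.
\end{proof}

\begin{lem}\label{two}
For large $a$, the function $r_a'$ has at least two zeros in $(0,a)$.
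\end{lem}

\begin{proof}
Use the variable $y=x\sqrt{s(n-k)}/r_c$. Since $y^3-3y$ solves $W''-yW'+3W=0$, the first Dirichlet eigenvalue of $-\partial_y^2+y\partial_y$ on $(0,\sqrt3)$ is $3$. Cutting off the same function shows that the first eigenvalue on $(\sqrt3,y_1)$ is less than $\frac1s$ for large $y_1$. Fix such a $y_1$, and let $L$ be the corresponding value of $x$.

By Lemma \ref{cyl}, every sequence $a\to\infty$ has a subsequence along which
\[
\frac{r_a-r_c}{\|r_a-r_c\|_{C^1[0,L]}}
\]
converges in $C^1$ to a solution $V\not\equiv0$ of the linearization of \eqref{ode} at the cylinder. This linearization is
\[
V_{yy}-yV_y+\Big(1+\frac1s\Big)V=0 .
\]
So $W=V_y\not\equiv0$ solves $W_{yy}-yW_y+\frac1sW=0$. As $\frac1s>3$, Sturm comparison shows that $W$ changes sign in $(0,\sqrt3)$ and in $(\sqrt3,y_1)$. The same then holds for $r_a'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The zeros of $r_a'$ are simple, because $\gamma_a$ is not the cylinder. If $r_a'(0)\ne0$ for all $a>1$, then their number is independent of $a$. For $a$ close to $1$ it is at most one, since then $\lambda>0$ along the whole graph. This contradicts Lemma \ref{two}.

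Hence $\gamma_a$ closes for some $a>1$. It generates a closed, embedded, non-round solution $M$ with $u>0$, so $M$ is star-shaped. All principal curvatures are positive at the poles, and $\sigma_k>0$ everywhere. By connectedness, $M$ is $k$-convex.

By Theorem \ref{glm}, $M$ is not strictly convex. So $\Gamma_a$ ends at a point with $x>0$, $\theta=\frac\pi2$ and $\lambda>0$. After this point $\theta$ exceeds $\frac\pi2$ and must return to $\frac\pi2$. Thus $\lambda<0$ somewhere, and $M$ is not convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{glm} gives uniqueness for $\alpha\ge\frac1k$. Part i) now follows from Theorem A.

For part ii), the assumption on $n$ gives $1-10n^{-1/3}\ge\frac k{k+1}$ and $n\ge2k+2$. Non-round solutions are provided by Theorem B ii) for $k\alpha\le\frac k{k+1}$, by Theorem B i) for $\frac k{k+1}\le k\alpha<\frac n{n+2}$, and by Theorem A for $\frac n{n+2}\le k\alpha<1$.
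\end{proof}

\end{document}
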